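\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Ground states of the Gierer-Meinhardt system in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states, that is, positive solutions vanishing at infinity, of the source-free Gierer-Meinhardt system
$$
-\Delta u+\lambda u=\frac{u^p}{v^q},\qquad -\Delta v+\mu v=\frac{u^m}{v^s}\qquad\mbox{ in }\R^N,\ N\geq 3.
$$
Let $\sigma=\frac{mq}{(p-1)(s+1)}$. Set $\theta=\frac{mq}{p-1}-s$ if $\sigma>1$ and $\theta=p-\frac{mq}{s+1}$ if $\sigma<1$. We prove that ground states exist whenever $\theta<\frac{N+2}{N-2}$, however large $p$ may be. If $\sigma>1$ and $\ve=\sqrt{\mu/\lambda}$ is small, there are then at least $c\,\ve^{-1}\log(1/\ve)$ of them. The condition is sharp: for $m=p+1$, $s=q+1$ it is also necessary, with no symmetry or decay rate assumed. We further obtain ground states for every value of $\theta$ when $\sigma>1$ and $\frac q{p-1}<\frac{N-1}{N-2}$. In particular, the classical system has ground states in every dimension.
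\end{abstract}

\noindent{\bf Keywords:} Gierer-Meinhardt system; ground states; critical exponent; existence and nonexistence

\medskip

\noindent{\bf 2020 AMS MSC:} 35J47, 35B25, 35B33, 34C29

\section{Introduction and the main results}

The model of Gierer and Meinhardt \cite{GM72} explains the formation of a head in hydra through the competition between a short-range activator $u$ and a long-range inhibitor $v$. In an unbounded medium with no external supply of activator, a localised stationary pattern solves
\begin{equation}\label{GM}
\begin{cases}
\displaystyle -\Delta u+\lambda u=\frac{u^p}{v^q} &\quad\mbox{ in }\R^N,\\[0.1in]
\displaystyle -\Delta v+\mu v=\frac{u^m}{v^s} &\quad\mbox{ in }\R^N,\\[0.1in]
u(x),v(x)\to 0\mbox{ as }|x|\to\infty,
\end{cases}
\end{equation}
where $p>1$, $q,m>0$, $s\geq 0$ and $\lambda,\mu>0$. A {\it ground state} is a solution of \eqref{GM} with $u,v\in C^2(\R^N)$ and $u,v>0$. We shall use the three numbers
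$$
\sigma=\frac{mq}{(p-1)(s+1)},\qquad \gamma=\frac{q}{p-1},\qquad \ve=\sqrt{\frac{\mu}{\lambda}}.
$$
The regime relevant to pattern formation is $\sigma>1$ (the Turing condition) with $\ve$ small. The classical exponents are $(p,q,m,s)=(2,1,2,0)$, for which $\sigma=2$ and $\gamma=1$.

Ghergu \cite{G23} studied \eqref{GM} with a source $\rho$ added to the first equation. He obtained solutions when $\sigma\leq 1$, $\rho>0$ decays exponentially and $\lambda,\mu$ are suitably large. For $\sigma>1$ and $\ve>\frac m{s+1}$ he excluded solutions with $u$ comparable to $e^{-a|x|}$. See \cite{GKM25} for a non-local version. These constructions need both the source and the condition $\sigma\leq1$.

Without a source, ground states with several bumps are known for small $\ve$ in dimension one \cite{DKC01,DKP01} and in dimension two \cite{DKW03}. In those dimensions the inhibitor is almost constant across a bump. This is no longer so for $N\geq3$, where the published constructions concentrate on spheres. Ni and Wei \cite{NW06} found a ground state with one layer when $\sigma>1$ and $1<\gamma<\frac{N-1}{N-2}$, and Kolokolnikov and Wei \cite{KW08} obtained any fixed number of layers.\footnote{The range stated in \cite{KW08} is $\gamma>1$, for large balls and for $\R^N$. In $\R^N$ the construction requires a zero of the function $\mathcal B$ in \eqref{B} below. Theorem \ref{th3} shows that it cannot cover all $\gamma>1$.} The classical exponents lie outside this range. They were treated for $N=3$ by Kolokolnikov, Wei and Yang \cite{KWY13}. For a formal and numerical study of three-dimensional spots see \cite{GWW21}.

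In this work we ask which exponents admit ground states. From now on $N\geq3$ and $\sigma\neq1$. We define the {\it reduced exponent}
\begin{equation}\label{theta}
\theta=\begin{cases}
\displaystyle \frac{mq}{p-1}-s=1+(s+1)(\sigma-1)&\mbox{ if }\sigma>1,\\[0.12in]
\displaystyle p-\frac{mq}{s+1}=1+(p-1)(1-\sigma)&\mbox{ if }\sigma<1.
\end{cases}
\end{equation}
It is the power in the scalar equation that remains when one drops $\Delta u$ (if $\sigma>1$) or $\Delta v$ (if $\sigma<1$) from \eqref{GM}. Note that $\theta>1$. We say that a radial ground state has $k$ {\it shells} if the set $\{\Delta u<0\}$ consists of exactly $k$ concentric annuli. The constants in the statements below depend only on $N,p,q,m,s$.

Our first result shows that it is enough for $\theta$, rather than $p$, to be subcritical.

\begin{theorem}\label{th1}
Assume $\theta<\frac{N+2}{N-2}$.
\begin{enumerate}
\item[{\rm (i)}] If $\sigma>1$, there exist $C,c>0$ such that for all small $\ve$ and every integer $k$ with
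$$
\frac C\ve\leq k\leq \frac c\ve\log\frac1\ve,
$$
the system \eqref{GM} has a radial ground state with $k$ shells.
\item[{\rm (ii)}] If $\sigma<1$, then \eqref{GM} has a radial ground state for all large $\ve$.
\end{enumerate}
\end{theorem}

When $\gamma$ is not too large, no condition on $\theta$ is needed.

\begin{theorem}\label{th2}
Assume $\sigma>1$ and $\gamma<\frac{N-1}{N-2}$.
\begin{enumerate}
\item[{\rm (i)}] If $\gamma\geq1$, there exists $c>0$ such that for all small $\ve$ and every integer $k\in[c/\ve,2c/\ve]$, the system \eqref{GM} has a radial ground state with $k$ shells.
\item[{\rm (ii)}] If $\gamma<1$, there exist $C,c>0$ such that for every large integer $k$ there is $\ve_k\in[c/k,C/k]$ for which \eqref{GM}, with $\ve=\ve_k$, has a radial ground state with $k$ shells.
\end{enumerate}
\end{theorem}

For $\gamma>1$ the existence of ground states in this range is due to \cite{NW06,KW08}, and only the number of solutions is new. The case $\gamma=1$ contains the classical system.

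\begin{corollary}\label{cor1}
For the exponents $(2,1,2,0)$, every $N\geq3$ and all small $\ve$, the system \eqref{GM} has at least $c/\ve$ radial ground states. It has at least $c\,\ve^{-1}\log(1/\ve)$ of them if $N\leq5$. The latter bound also holds for $N=3$ and the exponents $(2,4,2,4)$ of the second model in \cite{GM72}.
\end{corollary}

We next turn to nonexistence. When $m=p+1$ and $s=q+1$ the system has a skew-gradient structure in the sense of \cite{Y02}. In this family $\theta$ takes every value in $(1,\infty)$, for each $p>1$. Thus the next result shows that the bound in Theorem \ref{th1} cannot be raised.

\begin{theorem}\label{th3}
Assume $m=p+1$, $s=q+1$ and $\theta\geq\frac{N+2}{N-2}$. Then \eqref{GM} has no ground states, radial or not, for any $\lambda,\mu>0$.
\end{theorem}

\begin{corollary}\label{cor2}
Let $m=p+1$, $s=q+1$ and $q\neq p-1$. Then \eqref{GM} has a ground state for some $\lambda,\mu>0$ if and only if
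$$
\frac{N-2}{N}(p+1)-2<q<\frac{N}{N-2}(p-1).
$$
\end{corollary}

Thus, under the Turing condition, ground states exist for arbitrarily small values of $\ve$ unless both $\theta\geq\frac{N+2}{N-2}$ and $\gamma\geq\frac{N-1}{N-2}$. In that remaining region we settle only the skew-gradient family. We do not treat $\sigma=1$, and we do not know whether Theorem \ref{th2}(ii) holds for all small $\ve$.

For $\sigma>1$ our solutions are not built from finitely many bumps. The quotient $u/v^\gamma$ oscillates rapidly, and the inhibitor feels only its average. Such solutions were introduced by Felmer, Mart\'inez and Tanaka \cite{FMT08} for the classical system on a bounded interval; see also \cite{FM08} for the radial Schr\"odinger equation. The use of an adiabatic profile in Section \ref{s4} follows their idea. The additional difficulty in $\R^N$ is to make both components positive and decaying. We construct a continuum of solutions in which $v$ decays but $u$ is allowed to reach zero, and we show that the number of oscillations varies along it. This number can jump only where $u$ remains positive, and such a point is a ground state.

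Section \ref{s2} contains a perturbation lemma and the analysis of the oscillations. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{th3} and of the corollaries. We write $f\simeq g$ if $f/g$ lies between two positive constants.

\section{Preliminary results}\label{s2}

\subsection{Scaling and perturbations of the scalar field equation}

Since $\sigma\neq1$, there are $A,B>0$ with $A^{p-1}B^{-q}=\lambda$ and $A^mB^{-s-1}=\mu$. Replacing $(u,v)$ by $(Au(\sqrt\mu\,x),Bv(\sqrt\mu\,x))$ turns \eqref{GM} into
\begin{equation}\label{GMe}
-\ve^2\Delta u+u=\frac{u^p}{v^q},\qquad -\Delta v+v=\frac{u^m}{v^s}\qquad\mbox{ in }\R^N.
\end{equation}

We use two forms of the Leray-Schauder continuation theorem.

\begin{lemma}\label{LS}{\rm (see \cite{LS34,B60})}
\begin{enumerate}
\item[{\rm (i)}] Let $\mathcal U$ be a closed ball in a Banach space, and let $\mathcal T:[a_0,a_1]\times\mathcal U\to{\rm int}\,\mathcal U$ be continuous with relatively compact image. Then $\{(t,v):\mathcal T(t,v)=v\}$ contains a connected set which meets both $\{t=a_0\}$ and $\{t=a_1\}$.
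\item[{\rm (ii)}] If a continuous function on a closed rectangle is positive on one side and negative on the opposite side, then its zero set contains a connected set which meets the other two sides.
\end{enumerate}
\end{lemma}

Let $1<\theta<\frac{N+2}{N-2}$, and let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^\theta$ in $\R^N$. It satisfies $Q\simeq(1+r)^{-\frac{N-1}2}e^{-r}$ and $Q'/Q\to-1$ as $r=|x|\to\infty$. Moreover, $-\Delta\phi+\phi=\theta Q^{\theta-1}\phi$ has no nonzero radial solution in $H^1(\R^N)$; see \cite{GNN81,K89,CGNT07}. Let $X$ be the Banach space of radial $C^1$ functions with
$$
\|\phi\|:=\sup_{\R^N}\frac{|\phi|+|\nabla\phi|}{Q}<\infty,
$$
and for bounded $g$ put $[g]=\|e^{-(\theta-1)|x|/2}g\|_{L^{2N}(\R^N)}$.

\begin{lemma}\label{pert}
There exist $\eta_0\in(0,\frac1{10})$ and $\delta_0>0$ with the following property. Let $\mathcal U=\{v\in X:\|v-Q\|\leq\eta_0\}$. Let $g_{t,v}$, for $(t,v)\in[a_0,a_1]\times\mathcal U$, be uniformly bounded continuous radial functions which depend continuously on $(t,v)$ at each point of $\R^N$. Assume $[g_{t,v}-1]\leq\delta_0$. Then the set of pairs $(t,v)$ such that
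$$
-\Delta v+v=g_{t,v}\,v^\theta\quad\mbox{ in }\R^N
$$
contains a connected set which meets $\{t=a_0\}$ and $\{t=a_1\}$. On this set $\|v-Q\|\leq C[g_{t,v}-1]$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the fundamental solution of $-\Delta+1$ and $Sg=\mathcal G*(Q^\theta g)$. We have $\mathcal G+|\nabla\mathcal G|\leq C(1+|x|^{1-N})Q$ and $Q(x-y)Q(y)\leq CQ(x)$. Hence, by H\"older's inequality,
$$
\|Sg\|\leq C\sup_x\int_{\R^N}(1+|x-y|^{1-N})e^{-(\theta-1)|y|}|g(y)|\,dy\leq C[g].
$$
If $g$ is radial and supported in $B_L$, then $Sg$ is a multiple of $\mathcal G$ outside $B_L$, and its $C^{1,1/2}(B_{L+1})$ norm is at most $C_L\|g\|_\infty$. Letting $L\to\infty$, we see that $S$ is a compact operator from the bounded radial functions to $X$. The operator $\mathcal L\phi=\phi-\theta S(\phi/Q)$ is injective on $X$, so it is invertible.

For $v=Q+\phi$, the equation reads $\phi=\mathcal T(t,\phi)$, where
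$$
\mathcal T(t,\phi)=\mathcal L^{-1}S\Big((g_{t,v}-1)\big(1+\tfrac\phi Q\big)^\theta+\big(1+\tfrac\phi Q\big)^\theta-1-\theta\tfrac\phi Q\Big).
$$
This map is compact, and it is continuous by dominated convergence. For $\|\phi\|\leq\frac1{10}$ it satisfies $\|\mathcal T(t,\phi)\|\leq C_1([g_{t,v}-1]+\|\phi\|^2)$. Take $\eta_0\leq1/(4C_1)$ and $\delta_0=\eta_0/(2C_1)$, and apply Lemma \ref{LS}(i).
\end{proof}

\subsection{The activator equation}\label{s22}

Let $\sigma>1$. For radial functions put $u=v^\gamma w$ and $h=v'/v$. Then \eqref{GMe} becomes
\begin{equation}\label{veq}
-\Delta v+v=g\,v^\theta,\qquad \ve^2(w''+\beta w'+bw)=w-w^p,
\end{equation}
where $g=w^m$ and
\begin{equation}\label{coef}
\beta=\frac{N-1}{r}+2\gamma h,\qquad b=\gamma(1-v^{\theta-1}g)+\gamma(\gamma-1)h^2 .
\end{equation}
We therefore study the problem
\begin{equation}\label{weq}
\ve^2(w''+\beta w'+bw)=w-w^p,\qquad w(0)=e^{-t/\ve},\quad w'(0)=0 .
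\end{equation}
We assume that $\beta,b$ are piecewise continuous and that, for some $H\geq2$,
\begin{equation}\label{H}
\Big|\beta-\frac{N-1}r\Big|\leq H,\quad |b|\leq H,\quad \beta\leq-\frac1H\ \mbox{ for }r\geq H,\quad \ve^{\frac1{4N}}\leq t\leq H.
\end{equation}
In this subsection $\ve$ is small, and all constants and all terms $o(1)$, as $\ve\to0$, depend only on $N,p,H$.

Let $[0,R)$ be the maximal interval on which $w>0$. Put
$$
z=\ve w',\quad E_*=\frac12-\frac1{p+1},\quad \Phi(w)=\frac{w^{p+1}}{p+1}-\frac{w^2}2+E_*,\quad E=\frac{z^2}2+\Phi(w).
$$
Define $M>1$ by $\Phi(M)=2E_*$. Then $\Phi(0)=E_*$ and $\Phi(w)\simeq(w-1)^2$ on $[0,M]$. From now on
\begin{equation}\label{g}
g=\min\{w,M\}^m\ \mbox{ on }[0,R),\qquad g=0\ \mbox{ on }[R,\infty).
\end{equation}
The energy $E$ and the quotient $\zeta=z/w$ satisfy
\begin{align}
E'&=-\beta z^2-\ve bwz,\label{E}\\
\ve\zeta'&=1-w^{p-1}-\ve^2b-\ve\beta\zeta-\zeta^2.\label{ric}
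\end{align}
Let $r_0=t/2$, let $r_1<r_2<\dots$ be the critical points of $w$ in $(0,R)$, and let $E_j=E(r_j)$. We call $[r_j,r_{j+1}]$ a {\it complete swing}. The interval between the last $r_j$ and $R$ is also called a swing.

\begin{lemma}\label{swing}
Under \eqref{H} the following hold.
\begin{enumerate}
\item[{\rm (i)}] $w\leq Ce^{(r-t)/\ve}$ on $[0,t]$, $E_0=E_*+O(\ve^2)$ and $r_1=(1+o(1))t$.
\item[{\rm (ii)}] The points $r_1,r_2,\dots$ are alternately maxima with $1<w<M$ and minima with $w<1$. The number $k$ of maxima satisfies $\ve k\leq C\log(2H/t)$. On the last swing $w$ decreases to zero.
\item[{\rm (iii)}] On $[r_0,R)$ we have $ct^{2N-2}\leq E\leq E_*+o(1)$ and $|E'|\leq(2|\beta|+1)E$. On the swing starting at $r_j$ we have $E=(1+O(\ve/t))E_j$.
\item[{\rm (iv)}] If $\pm\beta\geq\beta_0\geq\ve^{1/4}$ on $[r_j,r_{j+1}]$, then $\pm(E_j-E_{j+1})\geq c\beta_0\ve E_j$.
\item[{\rm (v)}] $r_{j+1}-r_j\geq c\ve$ for $j\geq1$. For $\eta\geq\ve$, the part of a swing on which $w\geq\eta$ has length at most $C\ve/\eta$.
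\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ric} and $\beta\geq-H$ we have $\zeta\leq1+C\ve$, and $\zeta>0$ as long as $w^{p-1}\leq\frac12$. This gives the first two assertions of (i). For $r\geq r_0$ we have $|\beta|\leq C/t$. We work first on the maximal subinterval $[r_0,R')$ of $[r_0,R)$ on which $\ve<E<2E_*$. There $w<M$, and \eqref{E} gives $|E'|\leq(2|\beta|+1)E$.

At a critical point $|w-1|\geq c\sqrt\ve$, so nearby $w''$ has the sign of $1-w$. Hence the critical points are isolated and alternate as in (ii). On a swing, \eqref{E} reads
\begin{equation}\label{dE}
dE=-\ve\beta|z|\,|dw|+O(\ve^2)\,|dw|.
\end{equation}
If $\widehat E\geq\ve$ is the supremum of $E$ on the swing, then $|z|$ and $\int|dw|$ are at most $C\widehat E^{1/2}$. So $E$ varies by at most $C(\ve/t)\widehat E$, which proves the last assertion of (iii). During a complete swing $w$ crosses the interval $\{\Phi\leq E_j/2\}$. This interval has length at least $cE_j^{1/2}$, and $z^2\geq E_j/2$ on it. Hence $\int|z||dw|\geq cE_j$. The last term in \eqref{dE} contributes $O(\ve^{3/2}E_j)$, and (iv) follows.

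Write $(w-1,-z)=A(\cos\psi,\sin\psi)$, so that $A^2\simeq E$. Then
$$
\ve A^2\psi'=z^2+(w-1)(w^p-w)+\ve\beta(w-1)z+\ve^2bw(w-1).
$$
Here $(w-1)(w^p-w)\simeq w(w-1)^2$ and $\ve^2\beta^2=o(\ve)$, while the last term is $O(\ve^{3/2}wA^2)$. Thus $\ve\psi'\leq C$, and $\ve\psi'\geq cw$ wherever $w\geq\ve$. On a swing $\psi$ stays in an interval of length $\pi$, and it increases by $\pi$ between two critical points. This proves (v).

At a minimum $E<E_*$. Hence $E\leq E_*+o(1)$ on $[r_0,R')$. Integrating $|E'|\leq(2|\beta|+1)E$ gives $E\geq ct^{2N-2}$ for $r\leq H$. By (iv) this bound persists beyond $H$, with a smaller $c$. Since $t^{2N-2}\geq\ve^{1/2}$, we conclude that $R'=R$, and (iii) follows. By (v) there are at most $C/\ve$ swings in $[0,H]$. Each complete swing beyond $H$ multiplies $E$ by at least $1+c\ve$. This gives the bound on $k$.

If $R<\infty$, the last swing ends at $w=0$. If $R=\infty$, then $w$ has a limit $w_\infty$ and $w'\to0$, and (v) gives $w_\infty\leq\ve$. Equation \eqref{weq} then forces $w_\infty=0$. This proves (ii).

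Finally, $r_1\geq t-C\ve$ by the bound on $w$. Fix $\eta\in(0,\frac14)$. While $r\geq\eta t$ and $w^{p-1}\leq\eta$, we have $\ve\zeta'\geq1-2\eta-\zeta^2$. So $\zeta\geq1-2\eta$ after a distance $C_\eta\ve$, and $w^{p-1}$ reaches $\eta$ before $\eta t+C_\eta\ve+t/(1-2\eta)$. By (v), $r_1$ is reached within a further distance $C_\eta\ve$. As $\eta$ is arbitrary, (i) follows.
\end{proof}

In particular, $\{w>1\}$ consists of $k$ intervals. For a solution of \eqref{GMe} this set is $\{\Delta u<0\}$, so $k$ is the number of shells. The next lemma shows that positive damping draws the trajectory away from the level $E=E_*$.

\begin{lemma}\label{entry}
Assume also that $\beta\geq\frac1{Hr}$ on $(0,\varrho]$, where $(1+\frac1H)t\leq\varrho\leq H$. Then $R>\varrho$, and for $r_1\leq r\leq\varrho$,
$$
E(r)\leq C(t/r)^c,\qquad E(r)\leq E_*-c\big(1-\sqrt{t/r}\,\big)^2+o(1).
$$
\end{lemma}

\begin{proof}
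Let $j\geq1$ and $r_j\leq\varrho$. By Lemma \ref{swing}(i) and (iv),
\begin{equation}\label{prod}
E_j\leq E_*\exp\Big(-c\sum_{i=1}^j\frac{\ve}{r_i}\Big).
\end{equation}
Since $\ve j\leq Cr_j$ by Lemma \ref{swing}(v), it follows that $D_j:=E_*-E_j\geq c\ve j/r_j\geq c\ve$. On the swing starting at $r_j$, as long as $r\leq\varrho$, \eqref{dE} gives $E\leq E_j+C\ve^2$. Hence $w^2\geq2(E_*-E)\geq D_j$ there. In particular $R>\varrho$. By Lemma \ref{swing}(v), this part of the swing has length at most $C\ve D_j^{-1/2}\leq C\sqrt\ve$.

If $r_{j+1}\leq\varrho$, we deduce $\sqrt{r_{j+1}}-\sqrt{r_j}\leq C\sqrt{\ve/j}$. Summing, we obtain
$$
\sqrt{r_j}\leq\sqrt{r_1}+C\sqrt{\ve j}.
$$
Thus $r_i\leq C(t+\ve i)$, and \eqref{prod} gives $E_j\leq C(t/r_j)^c$. Also $D_j\geq c\ve j/r_j\geq c(1-\sqrt{r_1/r_j})^2$. Every $r\in[r_1,\varrho]$ lies within $C\sqrt\ve=o(t)$ of the preceding critical point, so Lemma \ref{swing}(iii) concludes the proof.
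\end{proof}

Consider now a family of problems \eqref{weq}, indexed by the points $\pi$ of a metric space, which satisfy \eqref{H} with the same $H$. We call the family {\it continuous} if $\ve$ is continuous in $\pi$ and the following holds. Whenever $\pi_n\to\pi$ and $r^*<R(\pi)$, we have $R(\pi_n)>r^*$ for large $n$ and $w_n\to w$ in $C^1[0,r^*]$.

\begin{lemma}\label{count}
In a continuous family, $g$ depends continuously on $\pi$, locally uniformly in $r$. If the parameter space is connected and $k(\pi')\leq k_0<k(\pi'')$ for two of its points and some integer $k_0$, then there is $\pi$ with $R(\pi)=\infty$ and $k(\pi)=k_0$.
\end{lemma}

\begin{proof}
Fix $\pi$, and take $r^*<R$ beyond the $2k$ simple zeros of $w-1$. Nearby solutions have exactly $2k$ such zeros in $[0,r^*]$. Hence $k$ is lower semicontinuous.

If $R<\infty$, then $w'(R)<0$, so $\zeta(r^*)<-2$ for $r^*$ close to $R$. By \eqref{ric}, nearby solutions keep $\zeta<-2$ beyond $r^*$ and decrease to zero. Thus $k$ is constant near $\pi$. Letting $r^*\to R$ also gives the continuity of $g$, which is immediate when $R=\infty$.

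If $R=\infty$, let $c>0$ be such that each complete swing beyond $H$ multiplies $E$ by at least $1+c\ve$. Take $r^*>H$ so large that $\Phi>E_*/(1+c\ve)$ on $[0,2w(r^*)]$. A nearby solution is decreasing at $r^*$. If it has a later minimum, its energy there exceeds $E_*/(1+c\ve)$. A second such minimum would have $E>E_*$, which is impossible. Hence $k\leq k(\pi)+1$ near $\pi$.

By connectedness, the open set $\{k>k_0\}$ has a boundary point $\pi$. There $k(\pi)\leq k_0$ and $k$ is not locally constant. So $R(\pi)=\infty$ and $k(\pi)+1>k_0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

(i) Let $\mathcal U$ be the ball in Lemma \ref{pert}. For $v\in\mathcal U$, the functions $v$ and $h=v'/v$ are bounded and $h\leq-\frac12$ for large $r$, uniformly in $v$. For $v\in\mathcal U$ and $\ve^{1/(4N)}\leq t\leq t_0$, let $w$ solve \eqref{weq}, with $\beta,b$ given by \eqref{coef} and $g=g_{t,v}$ given by \eqref{g}. The constant $t_0>0$ will be fixed below. Condition \eqref{H} holds with $H$ depending only on $N,p,q,m,s$. The equation is locally Lipschitz in $w>0$, so the family is continuous in $(t,v)$.

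Since $\beta\geq1/r$ on $(0,1/H]$, Lemma \ref{entry} applies with $\varrho=1/H$. For $r\geq\varrho$ we have $|E'|\leq CE$. Thus
$$
E\leq C(t/r)^c\ \mbox{ on }[r_1,\varrho],\qquad E\leq Ct^ce^{Cr}\ \mbox{ on }[\varrho,R).
$$
Note that $E(R)\geq E_*$ if $R<\infty$. Hence there is $\nu>0$ such that, if $t_0$ is small, then $R>\nu\log(1/t)$ and
\begin{equation}\label{close}
|w-1|\leq t^\nu\leq\tfrac12\quad\mbox{ for }\ \sqrt t\leq r\leq\nu\log(1/t).
\end{equation}
By Lemma \ref{swing}(v), each swing meets this interval in a set of length at most $C\ve$. Together with Lemma \ref{swing}(ii), this yields
\begin{equation}\label{kk}
c\log(1/t)\leq\ve k\leq C\log(1/t).
\end{equation}

Since $g\leq M^m$, \eqref{close} shows that $[g_{t,v}-1]\to0$ as $t\to0$, uniformly in $v$ and $\ve$. Fix $t_0$ so small that $[g_{t,v}-1]\leq\delta_0$. By Lemma \ref{count}, $g_{t,v}$ is continuous in $(t,v)$. Lemma \ref{pert} now provides a connected set of pairs $(t,v)$, joining $t=t_0$ to $t=\ve^{1/(4N)}$, on which both equations in \eqref{veq} hold for $r<R$. By \eqref{kk}, $k\leq C/\ve$ at the first end and $k>c\,\ve^{-1}\log(1/\ve)$ at the second.

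By Lemma \ref{count}, every integer between these bounds is the value of $k$ at a point of this set where $R=\infty$. At such a point $0<w<M$ and $g=w^m$ everywhere, so $(u,v)=(v^\gamma w,v)$ solves \eqref{GMe}. Finally, $v\leq2Q$ and $u\leq M(2Q)^\gamma$ tend to zero at infinity. This proves (i).

The proof also describes the solutions. If $\ve k\to\infty$, then $t\to0$ by \eqref{kk}. Hence $v\to Q$ in $X$ and $u\to Q^\gamma$ locally uniformly in $\R^N\setminus\{0\}$.

\medskip

\noindent(ii) Put $\delta=1/\ve$ and $\kappa=\frac m{s+1}$. After a dilation, \eqref{GMe} reads
$$
-\Delta u+u=u^pv^{-q},\qquad -\delta^2\Delta v+v=u^mv^{-s}.
$$
As in \cite{G23}, we first solve the second equation by sub and super-solutions. Let $u\in\mathcal U$, so that $|\nabla\log u|\leq C$. Let $\chi$ be a mollification of $\kappa\log u$ at scale $\delta$. Then $|\chi-\kappa\log u|\leq C\delta$, $|\nabla\chi|\leq C$ and $|\Delta\chi|\leq C/\delta$. The functions $v_\pm=e^{\chi\pm A\delta}$ satisfy
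$$
-\delta^2\Delta v_\pm+v_\pm=(1+O(\delta))v_\pm,\qquad u^mv_\pm^{-s}=e^{(s+1)(\mp A\delta+O(\delta))}v_\pm,
$$
where the error terms do not depend on $A$. For $A$ large and $\delta$ small, $v_-$ is a sub-solution and $v_+$ is a super-solution. Hence there is a solution $v=v[u]$ between them.

By the maximum principle, $v[u]$ is the only positive solution that vanishes at infinity. It is therefore radial and, by local elliptic estimates, it depends continuously on $u$ at each point. The first equation now becomes
$$
-\Delta u+u=g_u\,u^\theta,\qquad g_u=\big(u^\kappa/v[u]\big)^q=1+O(\delta).
$$
For small $\delta$, Lemma \ref{pert} gives a solution $u\in\mathcal U$, and $(u,v[u])$ is a ground state.\qed

\section{Proof of Theorem \ref{th2}}\label{s4}

We now keep $t$ away from zero. The oscillations then keep a large amplitude, and $v$ follows an averaged equation. Let $I$ and $K$ be the positive radial solutions of $\Delta\phi=\phi$ such that $I$ is regular with $I(0)=1$ and $K$ decays at infinity. From the standard properties of Bessel functions, $0\leq I'/I<1$, $rK'/K\to2-N$ as $r\to0$, and
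\begin{equation}\label{IK}
\frac{I'}I=1-\frac{N-1}{2r}+O(r^{-2}),\qquad \frac{K'}K=-1-\frac{N-1}{2r}+O(r^{-2})\quad\mbox{ as }r\to\infty.
\end{equation}
Since $N\geq3$, the function $r^{(N-1)/2}e^rK$ is nonincreasing, that is, $K'/K\leq-1-\frac{N-1}{2r}$. The function
\begin{equation}\label{B}
\mathcal B(r)=\frac{I'(r)}{I(r)}+\frac{K'(r)}{K(r)}+\frac{N-1}{\gamma r}
\end{equation}
goes back to \cite{NW06}. It is positive for small $r$ because $\gamma<\frac{N-1}{N-2}$.

\subsection{The averaged equation}

For $0<E\leq E_*$, let $J(E)$ be the area enclosed by the orbit of $\ddot w=w-w^p$, $w>0$, with energy $E$. Recall that $J'(E)$ is its period. For $y>1$, let $T(y)$ be the period of the orbit with $J(E)=y^{-2\gamma}J(E_*)$, and let $F(y)$ be the mean of $w^m$ over it. Put
$$
f(y)=y^\theta F(y)\ \mbox{ for }y>1,\qquad f(y)=0\ \mbox{ for }y\leq1,\qquad \mathcal F(y)=\int_1^yf .
$$
The functions $T,F$ are smooth and positive on $(1,\infty)$, with $T\geq c$ and $F(\infty)=1$. Near the homoclinic loop, $T\simeq|\log(E_*-E)|\simeq|\log(y-1)|$ and $TF\simeq1$. Hence $f$ is continuous and
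\begin{equation}\label{f}
\mathcal F=o(f)\ \mbox{ as }y\downarrow1,\qquad yf/\mathcal F\to\theta+1\ \mbox{ as }y\to\infty.
\end{equation}

\begin{lemma}\label{aver}
Consider a sequence of problems \eqref{weq} satisfying \eqref{H}, with $H$ fixed, $\ve\to0$ and $t\to\bar t>0$. Assume that $\beta-\frac{N-1}r$ converges locally uniformly on $[0,L)$ to a continuous function, where $\bar t<L\leq H$. Assume also that $\bar\beta=\lim\beta$ is positive on $(0,\bar t\,]$. Put $y(r)=\exp\big(\frac1{2\gamma}\int_{\bar t}^r\bar\beta\big)$, and let $(\bar t,t')$ be the maximal interval with $t'\leq L$ on which $y>1$.
\begin{enumerate}
\item[{\rm (i)}] $g\rightharpoonup F(y)$ weakly-$*$ in $L^\infty(\bar t,t')$, and $\ve$ times the number of maxima in $(0,t')$ tends to $\int_{\bar t}^{t'}dr/T(y)$.
\item[{\rm (ii)}] Suppose that $t'<L$ and $\beta\leq-\beta_0<0$ on $[t',\varrho)$, where $t'<\varrho\leq\infty$. Then there are $o(1/\ve)$ maxima in $[t',\varrho)$, and $g\to0$ in measure on $(t',\varrho)$.
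\end{enumerate}
\end{lemma}

\begin{proof}
Extend $E$ by a constant beyond $R$. By Lemma \ref{swing}, along a subsequence $E$ converges uniformly on $[\bar t,L]$ to a positive Lipschitz function $\bar E$ with $\bar E(\bar t)=E_*$. By Lemma \ref{entry}, with $H$ enlarged if necessary, $\bar E<E_*$ on an interval to the right of $\bar t$. Consider the maximal such interval.

On its compact subsets, two consecutive swings converge, in the variable $r/\ve$, to one period of the orbit with energy $\bar E(r)$. They have total length $\ve(J'(\bar E)+o(1))$. By \eqref{dE}, they change $E$ by $-\ve(\bar\beta J(\bar E)+o(1))$. Summing over the swings gives $J'(\bar E)\bar E'=-\bar\beta J(\bar E)$, that is, $J(\bar E)=y^{-2\gamma}J(E_*)$. So the maximal interval is $(\bar t,t')$. The same summation proves (i) on compact subintervals. By Lemma \ref{swing}(v), neighbourhoods of length $\delta$ of the endpoints contribute at most $C\delta+o(1)$ to the quantities in (i).

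In case (ii) we have $E(t')\to E_*$. Each complete swing in $[t',\varrho)$ multiplies $E$ by at least $1+c\ve$, while $E\leq E_*+o(1)$. So there are $o(1/\ve)$ of them. By Lemma \ref{swing}(v), the measure of $\{w\geq\eta\}\cap(t',\varrho)$ tends to zero for each $\eta>0$.
\end{proof}

Set
$$
\tau=\frac{N-1}{2\gamma},\qquad \alpha=2\tau-(N-1),\qquad d=\tau(N-2-\tau),\qquad \omega=\tau(\theta-1).
$$
Note that $\alpha>0$ if and only if $\gamma<1$. Let $t,\Lambda>0$, and suppose that
\begin{equation}\label{prof}
v=\Lambda^{\frac1{\theta-1}}\frac{I(r)}{I(t)}\ \mbox{ for }r\leq t,\qquad v=\Lambda^{\frac1{\theta-1}}\Big(\frac tr\Big)^\tau y(r)\ \mbox{ for }r\geq t.
\end{equation}
Then \eqref{coef} gives $\beta=2\gamma y'/y$ for $r\geq t$. The first equation in \eqref{veq}, with $g$ replaced by its limit, becomes
\begin{equation}\label{yeq}
\begin{cases}
\displaystyle y''-\frac\alpha ry'-\Big(1+\frac d{r^2}\Big)y+\Lambda\Big(\frac tr\Big)^\omega f(y)=0&\mbox{ for }r>t,\\[0.1in]
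\displaystyle y(t)=1,\quad y'(t)=\frac{I'(t)}{I(t)}+\frac\tau t .
\end{cases}
\end{equation}
We shall not need uniqueness for \eqref{yeq}; all statements refer to every solution.

We call a compact set $\mathcal P$ of pairs $(t,\Lambda)$ {\it admissible} if $\alpha\leq t/2$ on $\mathcal P$ and there exist $\ell,c>0$ with the following property. For $(t,\Lambda)\in\mathcal P$, every solution of \eqref{yeq} extends to $[t,t+\ell]$, satisfies $y\geq c$ and $y+|y'|\leq1/c$ there, and has a point $t'\in(t,t+\ell)$ such that
$$
y>1\mbox{ on }(t,t'),\qquad y(t')=1,\qquad y'<0\mbox{ on }[t',t+\ell].
$$
For such a solution put
$$
\Theta_y=\int_t^{t'}\frac{dr}{T(y)},\qquad \xi_y=y'(t')-\frac\tau{t'}-\frac{K'(t')}{K(t')}.
$$
Thus $\xi_y$ is the value of $v'/v-K'/K$ at $t'$. Since $y'(t)\geq c$ and $y''$ is bounded, $\Theta_y$ lies between two positive constants on an admissible set.

\begin{lemma}\label{prof1}
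Let $\gamma\geq1$ and $t_->0$. If $\Lambda_1$ is large, every compact subset of $[t_-,\infty)\times[\Lambda_1,\infty)$ is admissible, and $\Theta_y\geq c(\Lambda_1)>0$ for $\Lambda=\Lambda_1$ and all $t\geq t_-$. As $\Lambda\to\infty$, we have $\Theta_y\to0$ and $\xi_y+\mathcal B(t)\to0$, uniformly for $t\geq t_-$.
\end{lemma}

\begin{proof}
The function $\mathcal E=\frac12y'^2+\Lambda(t/r)^\omega\mathcal F(y)$ satisfies
\begin{equation}\label{En}
\mathcal E'=\frac\alpha ry'^2+\Big(1+\frac d{r^2}\Big)yy'-\frac\omega r\Lambda\Big(\frac tr\Big)^\omega\mathcal F(y).
\end{equation}
All the following estimates are uniform for $t\geq t_-$. The number $a=y'(t)$ lies between two positive constants, and $|\mathcal E'|\leq C(1+\mathcal E)$ while $1\leq y\leq2$. Hence, on an interval of fixed small length and while $y\geq1$, we have $\mathcal E=\frac12a^2+O(r-t)\geq\frac14a^2$ and $\mathcal F(y)\leq C/\Lambda$. Thus $y=1+o(1)$ as $\Lambda\to\infty$.

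Where $|y'|\leq a/2$ we have $\Lambda\mathcal F(y)\geq a^2/8$, so $y''\to-\infty$ uniformly by \eqref{f}. Consequently $y'$ crosses $[-a/2,a/2]$ once, downwards, within a distance $o(1)$. Before and after that, $y$ crosses an interval of length $o(1)$ with speed at least $a/2$. Therefore $t'=t+o(1)$ and $y'(t')=-a+o(1)$, which gives the two limits.

Beyond $t'$ the equation is linear with bounded coefficients. This gives admissibility with a fixed small $\ell$. For $\Lambda=\Lambda_1$ the bound on $y''$ is uniform in $t$, and so is the lower bound on $\Theta_y$.
\end{proof}

\begin{lemma}\label{prof2}
There exist $\Lambda_0\geq0$ and a continuous function $\mathcal M$ on $(\Lambda_0,\infty)$ with the following properties. If $\Lambda_0<\Lambda_1<\Lambda_2$, then $\{t\}\times[\Lambda_1,\Lambda_2]$ is admissible for large $t$, and $t\xi_y\to\mathcal M(\Lambda)$ uniformly on $[\Lambda_1,\Lambda_2]$ as $t\to\infty$. If $\gamma\geq1$, then $\mathcal M>0$. If $\gamma<1$, then $\mathcal M$ takes both signs.
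\end{lemma}

\begin{proof}
Let $\Psi(y)=2\mathcal F(y)/y^2$. By \eqref{f}, $\Psi'>0$ on a maximal interval $(1,y_0)$ with $1<y_0\leq\infty$. Put $\Lambda_0=1/\Psi(y_0)$, so that $\Lambda_0=0$ if $y_0=\infty$. The limit problem
$$
Y''-Y+\Lambda f(Y)=0,\qquad Y(0)=Y'(0)=1,
$$
has the first integral $Y'^2=Y^2(1-\Lambda\Psi(Y))$. Its solution is unique, by this identity near $Y=1$ and by the Lipschitz property elsewhere. For $\Lambda>\Lambda_0$ it rises to a nondegenerate maximum, returns to $1$ at a point $x_\Lambda$ with slope $-1$, and then equals $e^{x_\Lambda-x}$. As $t\to\infty$, $y(t+\cdot)\to Y$ in $C^1_{loc}$, uniformly for $\Lambda\in[\Lambda_1,\Lambda_2]$. This gives admissibility.

Integrating \eqref{En} over $(t,t')$, we find
$$
\tfrac12y'(t')^2-\tfrac12y'(t)^2=\frac1t\int_0^{x_\Lambda}\big(\alpha Y'^2-\omega\Lambda\mathcal F(Y)\big)dx+o(1/t).
$$
By \eqref{IK}, $y'(t)=1+\frac\alpha{2t}+O(t^{-2})$ and $\xi_y=y'(t')+1-\frac\alpha{2t}+O(t^{-2})$. Hence $t\xi_y$ tends to
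$$
\mathcal M(\Lambda)=\omega\Lambda\int_0^{x_\Lambda}\mathcal F(Y)\,dx-\alpha\Big(1+\int_0^{x_\Lambda}Y'^2dx\Big).
$$
This is positive if $\alpha\leq0$.

Now let $\alpha>0$. As $\Lambda\to\infty$, we have $x_\Lambda\to0$ as in Lemma \ref{prof1}, while $Y'^2$ and $\Lambda\mathcal F(Y)$ stay bounded. So $\mathcal M\to-\alpha<0$.

Next let $\Lambda\downarrow\Lambda_0$. If $y_0<\infty$, then $Y$ converges locally to a solution which tends to the equilibrium $y_0$. Thus $\int\mathcal F(Y)\to\infty$ while $\int Y'^2\leq2y_0^2$, and $\mathcal M\to\infty$. Suppose that $y_0=\infty$. Multiplying the equation by $Y$ and using the first integral gives $2+2\int Y'^2=\Lambda\int(Yf-2\mathcal F)$, where all integrals are over $(0,x_\Lambda)$. Therefore
$$
\frac{\mathcal M(\Lambda)}\Lambda=\int_0^{x_\Lambda}\Big((\omega+\alpha)\mathcal F(Y)-\frac\alpha2Yf(Y)\Big)dx .
$$
By \eqref{f}, the integrand is asymptotic to $\frac12(\theta-1)(N-1)\mathcal F(Y)$ for large $Y$. As $\Lambda\to0$, $Y$ converges locally to $e^x$, and it is symmetric about $x_\Lambda/2$. So the integral tends to $+\infty$. In both cases $\mathcal M>0$ near $\Lambda_0$.
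\end{proof}

\subsection{Shooting for the full system}

\begin{lemma}\label{shoot}
Let $\mathcal P$ be admissible. For small $\ve$ and $(t,\Lambda)\in\mathcal P$ there exist a continuous family of problems \eqref{weq} satisfying \eqref{H}, and a continuous function $\Xi(\ve,t,\Lambda)$, with the following properties.
\begin{enumerate}
\item[{\rm (i)}] If $\Xi=0$ and $R=\infty$, then \eqref{GMe} has a radial ground state with $k$ shells.
\item[{\rm (ii)}] Let $\ve\to0$ and $(t,\Lambda)\to(\bar t,\bar\Lambda)$ along a sequence. There are a subsequence and a solution $y$ of \eqref{yeq}, with parameters $(\bar t,\bar\Lambda)$, such that $\ve k\to\Theta_y$ and $\Xi$ tends to a positive multiple of $\xi_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=t+\ell$. Choose $H_0>1$ larger than the supremum of $v+|v'/v|$ on $[0,L]$ over all profiles \eqref{prof} with $(t,\Lambda)\in\mathcal P$. For unknown functions $v,h$, write $\xi=h-K'/K$ and $\hat v=\min\{v,H_0\}$. For $r<L$, let $\hat h$ be the point of $[-H_0,H_0]$ nearest to $h$. For $r\geq L$, let $\hat h=K'/K+\hat\xi$, where $\hat\xi$ is the point of $[-\frac12,\frac12]$ nearest to $\xi$.

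We solve \eqref{weq}, with $\hat v,\hat h$ in place of $v,h$ in \eqref{coef} and with $g$ as in \eqref{g}, together with
\begin{equation}\label{sys}
\begin{cases}
v'=\hat hv,\qquad v(0)=\Lambda^{\frac1{\theta-1}}/I(t),\qquad h(0)=0,\\[0.05in]
h'+\frac{N-1}rh=1-\hat h^2-\hat v^{\theta-1}g&\mbox{ for }r<L,\\[0.05in]
\xi'=a\xi-\hat v^{\theta-1}g&\mbox{ for }r>L.
\end{cases}
\end{equation}
Here $a=-K'/K-\hat h-\frac{N-1}r$, and $h$ is continuous at $L$. When $\hat v=v$ and $\hat h=h$, the system \eqref{sys} is equivalent to $-\Delta v+v=gv^\theta$. For $r\geq L$, the bound on $K'/K$ and $\alpha\leq t/2$ give
$$
a\geq\tfrac32,\qquad \hat h\leq-\tfrac12,\qquad \beta\leq\gamma\alpha/r-\gamma\leq-\gamma/2.
$$
So \eqref{H} holds with $H$ independent of $\ve,t,\Lambda$.

The system is locally Lipschitz in the unknowns while $w>0$. Hence the solution is unique and the family is continuous. By Lemma \ref{count}, $g$ depends continuously on the parameters, and therefore so do $v$ and $h$ on all compact intervals. Thus the function
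$$
\Xi=\xi(L)-\int_L^\infty e^{-\int_L^ra}\,\hat v^{\theta-1}g\,dr
$$
is continuous.

Take a sequence as in (ii). By \eqref{sys}, $h$ is uniformly Lipschitz on $[0,L]$, so along a subsequence $h$ and $v$ converge. By Lemma \ref{swing}(i), $g\to0$ on $[0,\bar t)$. Hence the limit of $v$ is given there by \eqref{prof}, and $\bar\beta>0$ on $(0,\bar t\,]$. The function $y$ of Lemma \ref{aver} is related to the limit of $v$ by \eqref{prof}. By Lemma \ref{aver}(i), it solves \eqref{yeq} as long as $y>1$ and the truncations are inactive in the limit. By admissibility and the choice of $H_0$, this remains the case until $y$ returns to $1$, at a point $t'<\bar t+\ell$ with $y'(t')<0$.

By Lemma \ref{aver}(ii), $y$ continues to solve \eqref{yeq} for as long as $y'<0$. By admissibility this holds up to and including $\bar t+\ell$. Thus, far enough along the subsequence, the truncations are inactive on $[0,L)$ and $\beta\leq-c$ on $[t',\infty)$. Lemma \ref{aver}(ii) with $\varrho=\infty$ now gives $\ve k\to\Theta_y$ and
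\begin{equation}\label{tail}
\sup_{r\geq L}\int_r^\infty e^{-\int_r^\rho a}\,\hat v^{\theta-1}g\,d\rho\to0.
\end{equation}
So $\Xi=\xi(L)+o(1)$. On $[t',\bar t+\ell]$ the limit of $\xi$ solves a homogeneous linear first order equation, with value $\xi_y$ at $t'$. This proves (ii).

The sequence was arbitrary. Hence, for all small $\ve$ and all $(t,\Lambda)\in\mathcal P$, the truncations are inactive on $[0,L)$ and the supremum in \eqref{tail} is less than $\frac12$. If $\Xi=0$, then $\xi(r)$ equals the integral in \eqref{tail} for every $r\geq L$. Thus $\hat h=h\leq-\frac12$ on $[L,\infty)$, so $v$ decays exponentially and $\hat v=v$. If also $R=\infty$, then $(v^\gamma w,v)$ is a ground state of \eqref{GMe}, which proves (i).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2} completed.} (i) Fix $t_-$ with $\mathcal B(t_-)>0$. By Lemma \ref{prof1}, choose $\Lambda_1>\Lambda_0$ so large that $\xi_y<0$ for $t=t_-$ and $\Lambda\geq\Lambda_1$. By the same lemma there exist $c>0$ and $\Lambda_2>\Lambda_1$ such that, for all $t\geq t_-$,
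$$
\Theta_y\geq3c\ \mbox{ if }\Lambda=\Lambda_1,\qquad \Theta_y\leq c/2\ \mbox{ if }\Lambda=\Lambda_2.
$$
By Lemma \ref{prof2}, choose $t_+>t_-$ such that $\xi_y>0$ for $t=t_+$ and $\Lambda\in[\Lambda_1,\Lambda_2]$.

We apply Lemma \ref{shoot} to $\mathcal P=[t_-,t_+]\times[\Lambda_1,\Lambda_2]$. For all small $\ve$, part (ii) of that lemma shows that $\Xi<0$ on $\{t=t_-\}$ and $\Xi>0$ on $\{t=t_+\}$. It also shows that $\ve k>2c$ on $\{\Lambda=\Lambda_1\}$ and $\ve k<c$ on $\{\Lambda=\Lambda_2\}$. By Lemma \ref{LS}(ii), a connected subset of $\{\Xi=0\}$ joins the last two sides. Lemmas \ref{count} and \ref{shoot}(i) then give a ground state for each integer $k\in[c/\ve,2c/\ve]$.

\medskip

\noindent(ii) By Lemma \ref{prof2}, there is an admissible set $\{t\}\times[\Lambda_1,\Lambda_2]$ such that $\xi_y$ has opposite signs at $\Lambda_1$ and $\Lambda_2$. By Lemma \ref{shoot}(ii), the same is true of $\Xi$ for all small $\ve$, and $2c\leq\ve k\leq C$ for some constants $c,C>0$. Given a large integer $k_0$, consider the rectangle
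$$
(\ve,\Lambda)\in[c/k_0,C/k_0]\times[\Lambda_1,\Lambda_2].
$$
We have $k>k_0$ on the side $\ve=c/k_0$ and $k\leq k_0$ on the side $\ve=C/k_0$. By Lemmas \ref{LS}(ii) and \ref{count}, the rectangle contains a point with $\Xi=0$, $R=\infty$ and $k=k_0$. Lemma \ref{shoot}(i) concludes the proof.\qed

\section{Proof of Theorem \ref{th3}}\label{s5}

Let $m=p+1$ and $s=q+1$. Then $\sigma>1$ if and only if $q>p-1$, and
\begin{equation}\label{thsk}
\theta+1=\frac{2q}{p-1}\ \mbox{ if }q>p-1,\qquad \theta+1=\frac{2(p+1)}{q+2}\ \mbox{ if }q<p-1.
\end{equation}
Suppose that $(u,v)$ is a ground state of \eqref{GM}. We shall use a Pohozaev identity. Since no decay rate is assumed, we first prove integrability.

\begin{lemma}\label{L1}
We have $u,v\in H^1(\R^N)$ and $u^{p+1}v^{-q}\in L^1(\R^N)$.
\end{lemma}

\begin{proof}
Let $\varphi=e^{-\delta\sqrt{1+|x|^2}}$, so that $|\Delta\varphi|\leq C\delta\varphi$. Since $u,v$ are bounded and the right-hand sides of \eqref{GM} are positive, a cut-off argument allows us to test the equations with $\varphi$. For small $\delta$ this gives, with constants independent of $\delta$,
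\begin{equation}\label{test}
\int u\varphi\simeq\int u^pv^{-q}\varphi,\qquad \int v\varphi\simeq\int u^{p+1}v^{-q-1}\varphi .
\end{equation}

Assume first that $q>p-1$. We claim that $u\leq Av$ for large $A$. Otherwise $u-Av$ has a positive maximum, and at that point
$$
0\geq\lambda u-A\mu v+u^pv^{-q}\Big(\frac{Au}v-1\Big)\geq\big(A^p\|v\|_\infty^{p-1-q}-A\mu\big)v>0,
$$
a contradiction. By Young's inequality, $u\leq\eta u^pv^{-q}+C_\eta v^\gamma$ for every $\eta>0$. Hence \eqref{test} gives
$$
\int v\varphi\leq C\int u^pv^{-q}\varphi\leq C\int v^\gamma\varphi .
$$
Since $\gamma>1$ and $v\to0$, the part of the last integral outside a fixed large ball can be absorbed in the left-hand side. Letting $\delta\to0$, we obtain $v\in L^1$, and so $u\in L^1$.

Assume next that $q<p-1$, and let $\kappa=\frac{p+1}{q+2}>1$. We claim that $u^\kappa\leq Av$ for large $A$. Otherwise $u^\kappa-Av$ has a positive maximum. Write $u^\kappa=Zv$ at that point, with $Z>A$. Then $u^{p-1}v^{-q}=Z^qu^{\theta-1}\leq CZ^q$, and
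$$
0\geq\kappa u^{\kappa-1}\Delta u-A\Delta v\geq\big(AZ^{q+2}-A\mu-CZ^{q+1}\big)v>0,
$$
a contradiction. Thus $u^pv^{-q}\leq Cu^\theta$ and $u^{p+1}v^{-q-1}\leq Cu^\kappa$. The first relation in \eqref{test} and the same absorption give $u\in L^1$. The second relation then gives $v\in L^1$.

In both cases \eqref{test} shows that $u^pv^{-q}\in L^1$, so $u^{p+1}v^{-q}\in L^1$. Testing the equations with cut-offs of $u$ and $v$ gives $\nabla u,\nabla v\in L^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3} completed.} By Lemma \ref{L1},
\begin{equation}\label{neh}
\Pi:=\int u^{p+1}v^{-q}=\int\big(|\nabla u|^2+\lambda u^2\big)=\int\big(|\nabla v|^2+\mu v^2\big).
\end{equation}
Let $\chi\in C_c^\infty(\R^N)$ equal $1$ near the origin. Multiply the first equation in \eqref{GM} by $(p+1)\chi(x/n)\,x\cdot\nabla u$ and the second by $-q\chi(x/n)\,x\cdot\nabla v$, and add. The right-hand sides combine into $\chi(x/n)\,x\cdot\nabla(u^{p+1}v^{-q})$. Integrating by parts and letting $n\to\infty$, we obtain
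$$
(p+1)\int\Big(\frac{N-2}2|\nabla u|^2+\frac N2\lambda u^2\Big)-q\int\Big(\frac{N-2}2|\nabla v|^2+\frac N2\mu v^2\Big)=N\Pi .
$$
In view of \eqref{neh}, this can be written in either of the forms
\begin{align*}
(p+1)\int|\nabla u|^2+q\mu\int v^2&=\frac{N(p-1)-(N-2)q}2\,\Pi,\\
(p+1)\lambda\int u^2+q\int|\nabla v|^2&=\frac{N(q+2)-(N-2)(p+1)}2\,\Pi .
\end{align*}
Both left-hand sides are positive. By \eqref{thsk}, it follows that $\theta+1<\frac{2N}{N-2}$, contrary to our assumption.\qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor1}.} For $(2,1,2,0)$ we have $\sigma=2$, $\gamma=1$ and $\theta=2$. Theorem \ref{th2}(i) applies for every $N\geq3$, and Theorem \ref{th1}(i) applies for $N\leq5$. For $(2,4,2,4)$ we have $\sigma=\frac85$ and $\theta=4$, so Theorem \ref{th1}(i) applies for $N=3$. Ground states with different numbers of shells are distinct.\qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor2}.} If $q>p-1$, the first inequality in the statement holds automatically. If $q<p-1$, the second one does. By \eqref{thsk}, the remaining inequality is in each case equivalent to $\theta<\frac{N+2}{N-2}$. The conclusion follows from Theorems \ref{th1} and \ref{th3}.\qed

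\end{document}
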